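\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cla}[thm]{Claim}
\newtheorem{p}{Problem}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\fst}{fst}
\DeclareMathOperator{\snd}{snd}
\newcommand{\ov}{\overline}

\begin{document}

\title{Solution of the Graph Sharing Problem\\ for Odd Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice and Bob alternately take the vertices of a tree with non-negative vertex weights. Alice starts anywhere, and the taken vertices must always form a connected set. Micek and Walczak showed that the fraction of the total weight which Alice can guarantee on all trees with an odd number of vertices lies between $1/4$ and $2/5$. We prove that it equals $3/8$. No single tree attains this value: for odd $n$, the guaranteed fraction on trees with $n$ vertices is $3/8+\Theta(1/n)$. We also solve the problem for trees with at most two different weights, where the best constant is $(3-\sqrt5)/2$.
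\end{abstract}

\section{Introduction}

The pizza game of Brown and Winkler was extended to graphs by Micek and Walczak~\cite{parity} and, independently, by Cibulka, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr~\cite{pizza,sharing}. Every vertex $v$ of a connected graph has a weight $w(v)\ge0$. Alice and Bob take the vertices alternately, one in each turn. Alice begins with a vertex of her choice, and each later vertex must be adjacent to one already taken. A player's {\em gain\/} is the total weight of the vertices he or she takes. What fraction of the weight can Alice be sure of?

For cycles the answer is $4/9$, by the results of Cibulka et al.~\cite{pizza} and of Knauer, Micek and Ueckerdt~\cite{kmu}. For trees it depends on parity. We call a graph {\em odd\/} or {\em even\/} according to its number of vertices. Even trees can be hopeless for Alice. Consider a {\em comb}, a path of vertices of weight $0$ with a leaf of weight $1$ attached to each of them. If Bob answers each path vertex by its leaf and vice versa, Alice gains at most $1$.

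Micek and Walczak~\cite{parity} proved that on an odd tree Alice can always gain $1/4$ of the weight, and they found an odd tree on which she cannot gain more than $2/5$. The gap is recorded again by G\k{a}gol, Micek and Walczak~\cite{gmw}, who obtained a positive fraction for odd graphs with any forbidden subdivision. As far as we know, neither of the two bounds for trees has been improved. We close the gap, and both bounds move.

Let $w(T)$ be the total weight of a tree $T$, and let $\gamma(T)$ be the largest gain that Alice can guarantee on $T$.

\begin{thm}\label{t:main}
Every odd tree $T$ satisfies $\gamma(T)\ge 3w(T)/8$, and $3/8$ cannot be replaced by a larger constant.
\end{thm}

The constant $4/9$ for cycles is attained on $15$ vertices. For trees the optimal constant is only approached, and we determine how fast.

\begin{thm}\label{t:n}
Let $c(n)$ be the largest $c$ such that $\gamma(T)\ge c\,w(T)$ for all weighted trees $T$ with $n$ vertices. For every odd $n\ge15$,
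$$\frac38+\frac1{64n+104}\le c(n)\le\frac38+\frac1{4n-52}.$$
\end{thm}

Among the worst cycles for Alice there is one with only the weights $0$ and $1$~\cite{pizza}. For trees this restriction changes the answer. Put
$$\rho^*:=\frac{3-\sqrt5}{2}=0.3819\dots$$

\begin{thm}\label{t:two}
Every odd tree $T$ with at most two different weights satisfies $\gamma(T)\ge\rho^*w(T)$. The constant $\rho^*$ cannot be increased, even for caterpillars of maximum degree $3$ with weights $0$ and $1$.
\end{thm}

Our lower bound has features in common with the proof of the $4/9$ theorem in~\cite{pizza}. There, Alice controls the game by answering Bob where he has just played. An extremal choice, a minimal triple of half-circles, condenses the pizza to a few numbers. Several gains are expressed in these numbers, some of them with the help of the game on a smaller pizza, and a weighted average of the gains is at least $4/9$. Here the extremal choice is a minimal branch of the tree. We average four gains, one of which relies on the game on a smaller tree.

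To evaluate positions we replace rooted trees by sequences of numbers. This reduction is known. Brown and Brown~\cite{brown} proved it for paths and rooted trees and related it to Lebesgue measure, and Idziaszek~\cite{idz} used similar rules for coins in a row. Walczak gave a polynomial algorithm for the game on trees in his thesis (see~\cite{gmw}). We prove the form of the reduction that we need in Subsection~\ref{s:prelim}, so no outside result is used.

The trees showing that $3/8$ is optimal have a vertex of degree $4$. This leaves the following question, whose answer lies between $3/8$ and $\rho^*$.

\begin{p}
What fraction can Alice guarantee on odd trees of maximum degree $3$ with arbitrary weights?
\end{p}

The two halves of Theorem~\ref{t:main} are proved in Sections~\ref{s:lower} and~\ref{s:upper}. We deal with Theorem~\ref{t:n} in Section~\ref{s:n} and with Theorem~\ref{t:two} in Section~\ref{s:two}.

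\section{The lower bound}\label{s:lower}

\subsection{Preliminaries}\label{s:prelim}

A position after the first turn is a {\em rooted forest\/} $F$. The player on turn takes a root $r$, and the children of $r$ become roots of $F-r$. In this subsection we allow negative weights. Let $\fst(F)$ and $\snd(F)$ be the gains of the first and the second player on $F$ under optimal play, and let $\val(F):=\fst(F)-\snd(F)$. Then $w(F)=\val(F)+2\snd(F)$, and for non-empty $F$,
\begin{equation}\label{e:rec}
\val(F)=\max\{w(r)-\val(F-r): r\text{ is a root of }F\}.
\end{equation}

We recursively assign to some rooted forests $F$ a non-increasing sequence $M(F)$, the {\em profile\/} of $F$. Forests that have a profile are called {\em regular}. The empty forest has the empty profile. A forest with several trees is regular if all its trees are, and its profile is obtained by merging theirs.

Let $Y$ be a tree with root $r$. If $Y-r$ is not regular, neither is $Y$. If $M(Y-r)=(x_1,\dots,x_k)$, start with the sequence $(w(r),x_1,\dots,x_k)$ and repeat the following step as long as possible:
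\begin{quote}
if the sequence begins with three terms $a,b,c$ such that $a<b$, replace them by the single term $a-b+c$.
\end{quote}
If the result consists of exactly two terms $a<b$, then $Y$ is not regular. Otherwise the result is non-increasing, and it is $M(Y)$.

For a regular forest with $M(F)=(x_1,\dots,x_k)$ we put $\alt(F):=x_1-x_2+x_3-\cdots$ and, if $k\ge1$, also $h(F):=x_1$ and $m(F):=x_k$. The {\em characteristic set\/} of $F$ is
$$S(F):=\{t\in\mathbb R:\text{an odd number of terms of $M(F)$ exceed $t$}\}.$$
It is the union of the intervals $[x_{2i},x_{2i-1})$, together with $(-\infty,x_k)$ if $k$ is odd. It is also the symmetric difference of the characteristic sets of the trees of $F$. We write $\lambda(A)$ for the length of a finite union $A$ of intervals, and $\lambda_t(A):=\lambda(A\cap[t,\infty))$.

By induction, $k$ has the same parity as the number of vertices of $F$, and $\sum_i|x_i|\le\sum_{v\in F}|w(v)|$.

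\begin{obs}\label{o:root}
Let $Y$ be a regular tree with root $r$ and let $h=h(Y)$. Then
\begin{enumerate}
\item[\rm(a)] $w(r)=h+\lambda_h(S(Y-r))$, and in particular $h\le w(r)$;
\item[\rm(b)] $S(Y)=(-\infty,h)\setminus S(Y-r)$;
\item[\rm(c)] if $M(Y)$ has at least two terms, then $m(Y)=m(Y-r)$.
\end{enumerate}
\end{obs}

\begin{proof}
Let $M(Y-r)=(x_1,\dots,x_k)$ and suppose that $j$ steps were made. Then $M(Y)=(h,x_{2j+1},\dots,x_k)$, which gives (c), and $h=w(r)-\sum_{i=1}^j(x_{2i-1}-x_{2i})$. If $j\ge1$, the last step shows that $h<x_{2j}$. Thus the terms of $M(Y-r)$ exceeding $h$ are exactly $x_1,\dots,x_{2j}$, and (a) follows. No term of $M(Y)$ exceeds $h$. For $t<h$, the number of terms exceeding $t$ changes by $1-2j$ when we pass from $Y-r$ to $Y$. This proves (b).
\end{proof}

\begin{lem}\label{l:value}
Every regular forest $F$ satisfies $\val(F)=\alt(F)$. Moreover, if $Y$ is a tree of $F$ with root $r$, then
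\begin{equation}\label{e:loss}
w(r)-\val(F-r)=\val(F)-2\lambda_{h(Y)}\bigl(S(F)\cap S(F-r)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Put $h=h(Y)$, $A=S(F)$ and $B=S(F-r)$. Exactly one of $F$ and $F-r$ is odd. Hence, for $t$ smaller than all terms of both profiles,
$$\alt(F)+\alt(F-r)=t+\lambda_t(A)+\lambda_t(B).$$
We have $A\triangle B=S(Y)\triangle S(Y-r)$. By Observation~\ref{o:root}(b), this set contains $(-\infty,h)$ and agrees with $S(Y-r)$ on $[h,\infty)$. So the right-hand side equals
$$h+\lambda_h(A)+\lambda_h(B)=h+\lambda_h(S(Y-r))+2\lambda_h(A\cap B),$$
which is $w(r)+2\lambda_h(A\cap B)$ by Observation~\ref{o:root}(a). This proves (\ref{e:loss}) with $\alt$ in place of $\val$. The term $\lambda_h(A\cap B)$ is non-negative, and it vanishes when $h(Y)=h(F)$. Therefore $\alt$ satisfies the recurrence~(\ref{e:rec}), and $\val=\alt$ by induction.
\end{proof}

In particular, $\val(F)=\lambda(S(F))$ for an even regular forest $F$.

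\begin{cor}\label{c:snd}
If $F$ has non-negative weights and $M(F)=(x_1,\dots,x_k)$, then
$$\snd(F)\ge\sum_{i\text{ even}}\max\{x_i,0\}+\sum_{i\text{ odd}}\max\{-x_i,0\}.$$
\end{cor}

\begin{proof}
We have $2\snd(F)=w(F)-\alt(F)\ge\sum_i\bigl(|x_i|+(-1)^ix_i\bigr)$.
\end{proof}

\subsection{Two ways of obtaining strategies}

Let $T$ be an odd tree. Deleting an edge splits $T$ into two {\em branches}, each rooted at its end of the edge. If one of them is $Y$, the other is denoted by $\ov Y$. The {\em branches at\/} a vertex $v$ are the components of $T-v$, and we regard $T-v$ as the rooted forest formed by them. Alice's optimal gain when she starts with $v$ is
\begin{equation}\label{e:g}
g(v):=w(v)+\snd(T-v)=\frac{w(T)+w(v)-\val(T-v)}2,
\end{equation}
and $\gamma(T)=\max_v g(v)$.

The first way corresponds to the shifts in~\cite{pizza}.

\begin{obs}\label{o:follow}
If $Y$ is an even branch of $T$, then $\gamma(T)\ge\gamma(T-Y)+\snd(Y)$.
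\end{obs}

\begin{proof}
Alice starts optimally in $T-Y$ and then answers each turn of Bob in the same part, $T-Y$ or $Y$, using an optimal strategy for that part. After each of her turns both parts have an even number of remaining vertices, so an answer exists. The branch $Y$ can be entered only through its root, after the neighbor of the root in $T-Y$ is taken. Hence Bob's turns are legal in the two separate games, and Alice's answers are legal in $T$.
\end{proof}

The second way is to move the first turn along an edge.

\begin{lem}\label{l:move}
Suppose that all branches of $T$ are regular. Let $Y$ be a branch at $z$ with root $u$, and let $\delta:=\lambda_{h(\ov Y)}\bigl(S(Y)\cap S(T-z)\bigr)$. If $h(Y)\ge h(\ov Y)$, then $g(u)=g(z)+\delta$. In any case, $\gamma(T)\ge g(z)+\delta$.
\end{lem}

\begin{proof}
If $h(Y)<h(\ov Y)$, then $\delta=0$ and there is nothing to prove. Otherwise let $F$ be the forest consisting of $Y$ and $\ov Y$. Then $F-u=T-u$ and $F-z=T-z$. The set $S(F)$ misses $[h(Y),\infty)$ and agrees with $S(Y)$ on $[h(\ov Y),\infty)$. Thus (\ref{e:loss}) gives
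$$w(u)-\val(T-u)=\val(F),\qquad w(z)-\val(T-z)=\val(F)-2\delta,$$
and the lemma follows from (\ref{e:g}).
\end{proof}

\subsection{Critical trees and minimal branches}

Let $0<\rho\le\rho^*$. An odd tree $T$ with non-negative weights is {\em $\rho$-critical\/} if $\gamma(T)<\rho\,w(T)$, while $\gamma(T-Y)\ge\rho\,w(T-Y)$ for every even branch $Y$. Such a tree has at least three vertices. A smallest counterexample to any of our lower bounds will be critical.

\begin{cla}\label{c:critical}
Let $T$ be $\rho$-critical. Then every even branch $Y$ satisfies
\begin{equation}\label{e:crit}
(1-2\rho)\snd(Y)<\rho\val(Y),
\end{equation}
and all branches of $T$ are regular.
\end{cla}

\begin{proof}
Observation~\ref{o:follow} gives $\snd(Y)<\rho\,w(Y)=\rho(\val(Y)+2\snd(Y))$, which is (\ref{e:crit}). In particular, $\val(Y)>0$ for every even branch $Y$.

Suppose that $Y$ is a smallest branch that is not regular, and let $r$ be its root. Then $Y-r$ is regular, and the procedure for $M(Y)$ stops at two terms $a<b$. Its steps preserve the alternating sum and the parity of the length. So $Y$ is even and $\val(Y)=w(r)-\alt(Y-r)=a-b<0$, a contradiction.
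\end{proof}

\begin{cla}\label{c:center}
A $\rho$-critical tree $T$ has a vertex $z$ and an even branch $X$ at $z$ such that $M(\ov X)$ has a single term and $h(\ov X)\le m(X)=m(T-z)$.
\end{cla}

\begin{proof}
Call a branch $L$ {\em low\/} if $m(L)\le m(\ov L)$. Every edge yields a low branch. Choose a low branch $L$ with the fewest vertices, and let $z$ be its root. The branches at $z$ are $\ov L$ and the trees of $L-z$, and the latter are not low. Hence every branch $Y$ at $z$ satisfies $m(\ov Y)\le m(Y)$, with equality possible only for $Y=\ov L$.

Let $X$ be a branch at $z$ with the smallest $m(X)$, chosen different from $\ov L$ if possible. Then $m(X)=m(T-z)$. Suppose that $M(\ov X)$ has at least two terms. By Observation~\ref{o:root}(c), some branch $Y\ne X$ at $z$ satisfies
$$m(Y)=m(\ov X)\le m(X)\le m(Y).$$
Equality holds throughout. Thus $X=\ov L$, although we could have chosen $Y$. This contradiction shows that $M(\ov X)$ has a single term. Consequently $\ov X$ is odd, $X$ is even, and $h(\ov X)=m(\ov X)\le m(X)$.
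\end{proof}

\subsection{Four gains}\label{s:four}

In this subsection $T$ is a $\rho$-critical tree, and $z$ and $X$ are given by Claim~\ref{c:center}. We abbreviate
$$W:=w(T),\quad \gamma:=\gamma(T),\quad g:=g(z),\quad \Delta:=\gamma-g,\quad S:=S(T-z).$$
Let $a_1\ge a_2\ge\cdots$ be the positive terms of $M(T-z)$, and let $b_1\ge b_2\ge\cdots$ be the absolute values of its negative terms. Both sequences are continued by zeros. Since $T-z$ is even, $S$ is the disjoint union of the intervals $[a_{2i},a_{2i-1})$ and $[-b_{2i-1},-b_{2i})$ for $i\ge1$. By (\ref{e:g}) and Corollary~\ref{c:snd},
\begin{align}
W&=2g-w(z)+\lambda(S),\label{e:W}\\
g&\ge w(z)+a_2+a_4+b_2+b_4.\label{e:base}
\end{align}
We work with the two highest and the two lowest intervals,
$$I_1:=[a_2,a_1),\quad I_2:=[a_4,a_3),\quad I_3:=[-b_3,-b_4),\quad I_4:=[-b_1,-b_2),$$
and show that Alice can guarantee each of the four corresponding gains
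\begin{align*}
g_1&:=g-w(z)+a_1-a_2, & g_2&:=g-w(z)+a_3-a_4,\\
g_3&:=g+b_3-b_4, & g_4&:=g+b_1-b_2.
\end{align*}

No term of $M(T-z)$ lies in the interior of $I_j$. So for each branch $Y$ at $z$, the interval $I_j$ is contained in $S(Y)$ or disjoint from it. As $I_j\subseteq S$, it is contained in at least one of the sets $S(Y)$. Moreover, $I_4\subseteq S(X)$. Indeed, for $t\in I_4$ the only term of $M(T-z)$ not exceeding $t$ is $m(X)$, and $X$ is even.

By Lemma~\ref{l:move} and Observation~\ref{o:root}(a), every branch $Y$ at $z$ satisfies
\begin{equation}\label{e:Y}
\Delta\ge\lambda_{h(\ov Y)}(S\cap S(Y))\ge\lambda_{w(z)}(S\cap S(Y)).
\end{equation}
Since $S\subseteq[m(X),\infty)$ and $h(\ov X)\le m(X)$, for the branch $X$ we get
\begin{equation}\label{e:X}
\Delta\ge\lambda(S\cap S(X)).
\end{equation}

\begin{cla}\label{c:124}
We have $\gamma\ge\max\{g_1,g_2,g_4\}$.
\end{cla}

\begin{proof}
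For $j=1,2$, apply (\ref{e:Y}) to a branch $Y$ with $I_j\subseteq S(Y)$. As $I_j\subseteq[0,\infty)$, we get $\Delta\ge\lambda(I_j)-w(z)$. By (\ref{e:X}), $\Delta\ge\lambda(I_4)$.
\end{proof}

The gain $g_3$ is harder, because $h(\ov Y)$ may be too large for the branches $Y$ with $I_3\subseteq S(Y)$. We will see that in this case Alice could afford to play second on $X$ and use her strategy for $T-X$. The next claim bounds the cost of doing so.

\begin{cla}\label{c:valX}
We have $\val(X)\le\gamma-a_3-b_3$.
\end{cla}

\begin{proof}
Since $X$ is even, $\val(X)=\lambda(S(X))$ and $S(X)\subseteq[-b_1,a_1)$. The part of $[-b_1,a_1)$ outside $I_1\cup\dots\cup I_4$ has length
$$(a_2-a_3)+a_4+b_4+(b_2-b_3)\le g-a_3-b_3,$$
by (\ref{e:base}). This bounds $\lambda(S(X)\setminus S)$. By (\ref{e:X}), $\lambda(S(X)\cap S)\le\gamma-g$.
\end{proof}

\begin{cla}\label{c:3}
We have $\gamma\ge g_3$.
\end{cla}

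\begin{proof}
Suppose that $\Delta<b_3-b_4$. In particular, $I_3$ is not empty. Let $Y$ be a branch at $z$ with $I_3\subseteq S(Y)$, and let $t:=h(\ov Y)$. By (\ref{e:Y}), we have $t>-b_3$. Observation~\ref{o:root}(a) gives $\lambda_t(S(\ov Y-z))=w(z)-t$. Since $S\subseteq S(Y)\cup S(\ov Y-z)$, it follows from (\ref{e:Y}) that
$$\Delta\ge\lambda_t(S)+t-w(z).$$
The function $t\mapsto\lambda_t(S)+t$ is non-decreasing, and the part of $S$ below $-b_3$ is $I_4$. Therefore
$$\Delta\ge\lambda(S)-(b_1-b_2)-b_3-w(z).$$
By Claim~\ref{c:124}, $b_1-b_2\le\Delta$. So (\ref{e:W}) yields
\begin{equation}\label{e:bad}
W\le2g+2\Delta+b_3=2\gamma+b_3.
\end{equation}

By (\ref{e:X}), the interval $I_3$ is not contained in $S(X)$, and hence $-b_3\notin S(X)$. Thus an even number of terms of $M(X)$ are at most $-b_3$. One of them is $m(X)=-b_1$, so the last but one term of $M(X)$ is also at most $-b_3$. Its index is odd, and Corollary~\ref{c:snd} gives $\snd(X)\ge b_3$.

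Now (\ref{e:crit}) and Claim~\ref{c:valX} imply $(1-2\rho)b_3<\rho(\gamma-b_3)$, that is, $b_3<\rho\gamma/(1-\rho)$. By (\ref{e:bad}),
$$\rho W<\frac{\rho(2-\rho)}{1-\rho}\,\gamma\le\gamma.$$
The last inequality holds because $\rho^2-3\rho+1\ge0$ for $\rho\le\rho^*$. This contradicts $\gamma<\rho W$.
\end{proof}

Finally we relate the four gains to $W$. The set $S\setminus(I_1\cup I_4)$ lies in $[-b_3,a_3)$, so $\lambda(S)\le(a_1-a_2)+(b_1-b_2)+a_3+b_3$. Using this in (\ref{e:W}), and using $a_2\ge a_3$ and $b_2\ge b_3$ in (\ref{e:base}), we obtain
\begin{equation}\label{e:three}
g_1+g_4\ge W-a_3-b_3,\qquad g_2\ge2a_3+b_3+b_4,\qquad g_3\ge a_3+2b_3.
\end{equation}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of the inequality in Theorem~\ref{t:main}]
Let $T$ be a counterexample with the fewest vertices. Since $3/8<\rho^*$, the tree $T$ is $3/8$-critical. By Claims~\ref{c:124} and~\ref{c:3} and by (\ref{e:three}),
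\begin{align*}
\gamma&\ge(3g_1+g_2+g_3+3g_4)/8\\
&\ge\bigl(3(W-a_3-b_3)+(2a_3+b_3)+(a_3+2b_3)\bigr)/8=3W/8,
\end{align*}
a contradiction.
\end{proof}

\section{The upper bound}\label{s:upper}

In this section we construct odd trees on which Alice's share tends to $3/8$. We start from a nine-vertex tree on which her share is $2/5$, like the example of Micek and Walczak~\cite{parity}, and attach a new branch containing a comb.

Let $d(v):=\val(T-v)-w(v)$ be Bob's advantage when Alice starts with $v$. By (\ref{e:g}), $g(v)=(w(T)-d(v))/2$. The following rules come directly from the definition of a profile.

\begin{obs}\label{o:rules}
Let $Y$ be a rooted tree with profile $(x,R)$, where $x\le0$ and $R$ is a possibly empty sequence.
\begin{enumerate}
\item[\rm(a)] Adding a new root of weight $c\ge0$ above $Y$ gives the profile $(c,x,R)$.
\item[\rm(b)] Suppose that no term of $R$ exceeds $x-1$. Adding a new root of weight $0$ with a leaf of weight $1$ gives the profile $(x-1,R)$. So does adding a root of weight $1$ and then a root of weight $0$.\qed
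\end{enumerate}
\end{obs}

For $k\ge1$, let $U_k$ consist of a vertex $z$ of weight $0$ and the following four branches at $z$. Weights are listed in the direction away from $z$.
\begin{itemize}
\item $L_1$ is a path with weights $2k,k$.
\item $L_2$ is a path with weights $k,0$.
\item $L_3$ is a path with weights $0,0,k,0$.
\item $L_4$ is a path $s_1\dots s_k$ of vertices of weight $0$, continued by a path with weights $0,0,2k,0$. A leaf of weight $1$ is attached to each $s_i$.
\end{itemize}
The tree $U_k$ has $2k+13$ vertices and total weight $8k$. The next claim completes the proof of Theorem~\ref{t:main}.

\begin{cla}\label{c:upper}
We have $\gamma(U_k)=3k+1$.
\end{cla}

\begin{proof}
A path with weights $0,0,c,0$, rooted at its first vertex, has the profile $(0,-c)$ for $c>0$. By Observation~\ref{o:rules}(b), the branch that follows $s_i$ on the long path of $L_4$ has the profile $(i-k,-2k)$. The profiles of $L_1,\dots,L_4$ are
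$$(2k,k),\qquad(k,0),\qquad(0,-k),\qquad(-k,-2k).$$
To compute $M(\ov{L_j})$ we start with $0$ followed by the other three pairs. The leading term becomes $-k$, then $-2k$, and then $-3k$. All three steps are made, since the three pairs begin with terms at least $k$, $0$ and $-k$, respectively. So $M(\ov{L_j})=(-3k)$ for each $j$.

It follows that the branch with root $s_i$ obtained by deleting the next edge of the long path has the profile $(-3k-i)$. In particular, for each of the two paths $0,0,c,0$, where $c\in\{k,2k\}$, the rest of the tree has the profile $(-c-2k)$.

We can now list the profile of $U_k-v$ for every vertex $v$. The last column follows from Lemma~\ref{l:value}.
$$\begin{array}{l|l|l}
v&M(U_k-v)&d(v)\\ \hline
z&(2k,k,k,0,0,-k,-k,-2k)&4k\\
\text{first vertex of }L_1&(k,-3k)&2k\\
\text{second vertex of }L_1&(2k,-3k)&4k\\
\text{first vertex of }L_2&(0,-3k)&2k\\
\text{second vertex of }L_2&(k,-3k)&4k\\
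\text{first vertex of }0,0,c,0&(-c,-c-2k)&2k\\
\text{second or fourth vertex of }0,0,c,0&(c,0,0,-c-2k)&2k+2c\\
\text{third vertex of }0,0,c,0&(0,0,0,-c-2k)&2k\\
s_i&(1,i-k,-2k,1-3k-i)&2k\\
\text{the leaf at }s_i&(0,i-k,-2k,1-3k-i)&2k-2
\end{array}$$
The smallest advantage is $2k-2$, so $\gamma(U_k)=(8k-(2k-2))/2=3k+1$.
\end{proof}

\section{Fixed number of vertices}\label{s:n}

We now turn to Theorem~\ref{t:n}. The upper bound is Claim~\ref{c:upper} with $k=(n-13)/2$. For the lower bound put
$$\rho_n:=\frac{3n+5}{8n+13}=\frac38+\frac1{64n+104}.$$
We show that $\gamma(T)\ge\rho_nw(T)$ for every odd $n\ge1$ and every tree $T$ with $n$ vertices. Let $T$ be a counterexample with the smallest $n$. The sequence $\rho_n$ is decreasing and $\rho_1=8/21<\rho^*$, so $T$ is $\rho_n$-critical. We use the notation and the results of Subsection~\ref{s:four}, and we write $K:=\ov X$.

\begin{cla}\label{c:stable}
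We have
$$a_3+b_3\ge W-2\gamma,\qquad b_3\ge2W-5\gamma,\qquad b_1-b_2\ge2W-5\gamma.$$
\end{cla}

\begin{proof}
All four gains are at most $\gamma$. So (\ref{e:three}) gives the first inequality, and also $a_3+b_4\le\gamma-(a_3+b_3)\le3\gamma-W$. Subtracting these two bounds gives the second inequality. Finally,
$$2\gamma\ge g_1+g_3=g_1+g_4+(b_3-b_4)-(b_1-b_2)\ge W-(a_3+b_4)-(b_1-b_2),$$
which gives the third one.
\end{proof}

\begin{cla}\label{c:K}
We have $\fst(K)\ge W-2\gamma-b_3$.
\end{cla}

\begin{proof}
Let $t:=\fst(K)=w(z)+\snd(K-z)$. By Corollary~\ref{c:snd}, at most one term of $M(K-z)$ exceeds $t$. Hence $S\cap[t,\infty)\subseteq S(X)\cup S(Y)$ for a single branch $Y$ at $z$. Since $t\ge w(z)\ge0$ and $I_4\subseteq S(X)$, inequalities (\ref{e:Y}) and (\ref{e:X}) give
$$\lambda_t(S)+\lambda(I_4)\le\lambda(S\cap S(X))+\lambda_t(S\cap S(Y))\le2\Delta.$$
The rest of $S$ lies in $[-b_3,t)$. Thus $\lambda(S)\le2\Delta+t+b_3$, and (\ref{e:W}) yields $W\le2\gamma+t+b_3$.
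\end{proof}

As $\gamma<2W/5$, Claim~\ref{c:stable} shows that $b_1>0$, and so $m(X)=-b_1$. Descending from the root of $X$ with the help of Observation~\ref{o:root}(c), we find a branch $Q\subseteq X$ with $M(Q)=(-b_1)$. The branch $Q$ is odd, so $Z:=X-Q$ is an odd tree. Recall that $M(K)=(-\kappa)$ for some $\kappa\ge b_1$. Alice's additional strategy is to start in $Z$ and let Bob be the first to leave it.

\begin{cla}\label{c:Z}
Every $v\in Z$ satisfies $g(v)\ge w(v)+b_1+\fst(K)$. Moreover, $w(Z)\ge b_1-\val(X)$.
\end{cla}

\begin{proof}
Replace $Q$ and $K$ by single leaves of weights $-b_1$ and $-\kappa$. This does not change the profiles of $T-v$ and of $X$, and by Lemma~\ref{l:value} it does not change their values.

In the modified tree let Alice start with $v$ and take vertices of $Z$ as long as any remain. This is possible because $Z$ is connected. Since $Z$ is odd, Bob takes at least one of the two new leaves. So these leaves contribute at least $b_1-\kappa$ to the difference between Alice's and Bob's gains, and
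$$2g(v)-W=w(v)-\val(T-v)\ge2w(v)-w(Z)+b_1-\kappa.$$
In the original tree we have $W=w(Z)+w(Q)+w(K)$, $w(Q)\ge b_1$ and $w(K)-\kappa=2\fst(K)$. The first statement follows.

Similarly, on the modified branch $X$ the first player can stay in $Z$ and leave the new leaf to the opponent. Hence $\val(X)\ge b_1-w(Z)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:n}]
Let $v$ be a heaviest vertex of $Z$. By Claims~\ref{c:Z}, \ref{c:valX} and~\ref{c:stable},
$$n\,w(v)\ge b_1-\val(X)\ge(b_1-b_2)+b_3+(a_3+b_3)-\gamma\ge5W-13\gamma.$$
By Claims~\ref{c:Z}, \ref{c:K} and~\ref{c:stable},
$$\gamma\ge w(v)+(b_1-b_3)+W-2\gamma\ge w(v)+3W-7\gamma.$$
Together these give $n(8\gamma-3W)\ge5W-13\gamma$. This is $\gamma\ge\rho_nW$, contrary to the choice of $T$.
\end{proof}

\section{Trees with two different weights}\label{s:two}

This section contains the proof of Theorem~\ref{t:two}.

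\subsection{Lower bound}

Two different weights can be written as $w=\alpha+\beta w'$, where $\alpha,\beta\ge0$ and $w'$ takes only the values $0$ and $1$. On an odd tree Alice takes more than half of the vertices. So a strategy gaining the fraction $\rho^*$ of $w'$ also gains the fraction $\rho^*$ of $w$. A similar reduction is used for pizzas in~\cite{pizza}.

\begin{cla}
Every odd tree $T$ with weights in $\{0,1\}$ satisfies $\gamma(T)\ge\rho^*w(T)$.
\end{cla}

\begin{proof}
A smallest counterexample is $\rho^*$-critical, so Subsection~\ref{s:four} applies to it. All terms of all profiles are integers, and by Observation~\ref{o:root}(a) they are at most $1$. Hence each characteristic set meets $[0,\infty)$ either in $[0,1)$ or not at all. It follows that $S\cap[0,\infty)\subseteq S(Y)$ for a single branch $Y$ at $z$. By (\ref{e:Y}), Alice can guarantee the gain
$$g_0:=g-w(z)+\lambda_0(S).$$
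Since $\lambda(S)\le\lambda_0(S)+(b_1-b_2)+b_3$, equation (\ref{e:W}) gives $g_0+g_4\ge W-b_3$. By (\ref{e:three}), $g_3\ge2b_3$. Therefore
$$\gamma\ge(2g_0+g_3+2g_4)/5\ge2W/5\ge\rho^*W,$$
a contradiction.
\end{proof}

\subsection{Upper bound}

Let $f_0=0$, $f_1=f_2=1$, $f_3=2,\dots$ be the Fibonacci numbers. We use two kinds of odd blocks, each of total weight $k$. The block $P(k)$ is a path with weights $0,1,0,1,\dots,1,0$ containing $k$ ones. The block $C(k)$ is a path of $k+1$ vertices of weight $0$, with a leaf of weight $1$ attached to each of them except the rightmost one. Put $P_0:=P(2)$, and for $i\ge1$ put $C_i:=C(f_{2i})$ and $P_i:=P(f_{2i+1})$.

Let $T_j$ be obtained by joining the paths of the blocks
$$P_0,\ C_1,\ P_1,\ C_2,\ P_2,\ \dots,\ C_j,\ P_j$$
by new edges, from left to right, into one path called the {\em spine}. Then $T_j$ is an odd caterpillar with degrees at most $3$, and $w(T_j)=f_{2j+3}$ by induction. Since $f_{2j+1}/f_{2j+3}$ tends to $\rho^*$, the following claim finishes the proof of Theorem~\ref{t:two}.

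\begin{cla}
For every $j\ge1$ we have $\gamma(T_j)=f_{2j+1}+1$.
\end{cla}

\begin{proof}
For $0\le i\le j$ let $R_i:=(-f_{2i+2},-f_{2i+3},\dots,-f_{2j+1})$, so that $R_j$ is empty. The alternating sum of $R_i$ is
$$f_{2i+1}+f_{2i+3}+\dots+f_{2j-1}=f_{2j}-f_{2i}.$$

An edge of the spine separates a {\em left\/} branch from a {\em right\/} branch. We compute their profiles by Observation~\ref{o:rules}, going along the spine from either end. If the root has weight $1$, the profile is that of the previous branch with the term $1$ added in front. Suppose that the root has weight $0$, and let $s$ be the weight that the branch has in the block of its root.
\begin{itemize}
\item A right branch with root in $P_i$, $i\ge0$, has the profile $(-s,R_i)$. For $i=0$ only $s\le1$ occurs.
\item A right branch with root in $C_i$ has the profile $(-s,-f_{2i+1},R_i)$.
\item A left branch with root in $P_0$ has the profile $(-s)$.
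\item A left branch with root in $C_i$ has the profile $(-f_{2i+1}-s)$ if the root carries a leaf, and $(0,-f_{2i+2})$ otherwise.
\item A left branch with root in $P_i$, $i\ge1$, has the profile $(0,0,-f_{2i+2})$ if $s=0$, and $(-f_{2i+2}-s)$ if $s\ge1$. For $s=1$ this is the result of two steps applied to $(0,1,0,0,-f_{2i+2})$.
\end{itemize}
The remaining branches are the leaves of the blocks $C_i$ and their complements, whose profiles appear in case~1 below. So all branches are regular.

We go through Alice's possible first turns $v$. Let $l$ and $r$ be the weights of the block of $v$ to the left and to the right of $v$. A spine vertex and its leaf are considered to be at the same position.
\begin{enumerate}
\item The vertex $v$ is a leaf of weight $1$ in $C_i$ or the neighbor of such a leaf. Then $l+r=f_{2i}-1$ and
$$M(T_j-v)=(1-w(v),\,-r,\,-f_{2i+1},\,-f_{2i+1}-l,\,R_i).$$
Hence $\val(T_j-v)=f_{2j}-w(v)$ and $d(v)=f_{2j}-2w(v)$.

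\item The vertex $v$ is the rightmost vertex of $C_i$. Then $M(T_j-v)=(-f_{2i+1},-f_{2i+2},R_i)$ and $d(v)=f_{2j}$.

\item The vertex $v$ has weight $1$ and lies in $P_0$. Then $M(T_j-v)=(0,-1,R_0)$ and $d(v)=f_{2j}$.

\item The vertex $v$ has weight $1$ and lies in $P_i$, $i\ge1$. Then $l+r=f_{2i+1}-1$. For $l=0$ we omit two leading zeros of the profile, which do not affect the value. If $i<j$, the profile is
$$(-r,\,-f_{2i+2},\,-f_{2i+2}-l,\,-f_{2i+3},\,R_{i+1}),$$
and $d(v)=f_{2i+3}-l-r+f_{2j}-f_{2i+2}-1=f_{2j}$. If $i=j$, the profile is $(-r,-f_{2j+2}-l)$, and $d(v)=f_{2j+2}+l-r-1\ge f_{2j}$.

\item The vertex $v$ has weight $0$ and lies in $P_i$, $i\ge0$. Then $v$ has a neighbor $u$ of weight $1$ in $P_i$. The branch $Y$ at $v$ with root $u$ satisfies $h(Y)=1>0\ge h(\ov Y)$. By Lemma~\ref{l:move}, $g(v)\le g(u)$, and so $d(v)\ge d(u)\ge f_{2j}$.
\end{enumerate}
The smallest advantage of Bob is $f_{2j}-2$. Since $f_{2j+3}=2f_{2j+1}+f_{2j}$, we conclude that $\gamma(T_j)=(f_{2j+3}-f_{2j}+2)/2=f_{2j+1}+1$.
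\end{proof}

\end{document}
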